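\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\kk{{\Bbbk}}
\def\TT{{\mathcal T}}
\def\WW{{\mathcal W}}
\def\NN{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\eps{\epsilon}
\def\gr{\triangleright}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\modd}{mod}
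\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Invariant Measures of Integrators]
{Invariant Measures of Numerical Integrators and the Modular Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether an affine equivariant integrator can preserve some
modified volume for every divergence-free vector field. We show that
in high dimensions this is impossible for any consistent method that
evaluates finitely many derivatives of the field at finitely many
points. Namely, there is a smooth divergence-free field on a torus for
which the method, with any sufficiently small step, collapses an open
set onto a set of zero volume. Thus the method has no finite invariant
measure of full support and is not even topologically conjugate to a
volume-preserving map.

The proof rests on a conjugation-invariant obstruction, the modular
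class of a B-series. We show that it never vanishes for such a method
and that it is detected by the linear holonomy of a periodic orbit.
\end{abstract}

\maketitle

\section{Introduction}

An integrator applied to a divergence-free vector field need not
preserve the Euclidean volume in order to be conservative. It suffices
that it preserve some other volume, which may depend on the field and
on the step. For instance, the trapezoidal rule is conjugate to the
midpoint rule, and so it has an invariant volume for every Hamiltonian
system, \cite{HLW}. Kahan's method has a rational invariant density for
every cubic Hamiltonian, \cite{CMOQ}. Further examples can be found in
\cite{BMQW,BCMOQ}. This leads to the problem of whether a
coordinate-free method can have a modified invariant volume for
\emph{all} divergence-free fields.

The classical negative results concern the Euclidean volume. Feng and
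Shang, \cite{FS}, excluded Runge--Kutta methods by testing them on
linear fields. Chartier and Murua, \cite{CM}, and Iserles, Quispel and
Tse, \cite{IQT}, showed that the only consistent volume-preserving
B-series is the exact flow. General affine equivariant methods expand in
aromatic B-series, \cite{MV}. The volume-preserving aromatic series are
described in \cite{LMMV}, where aromatic Runge--Kutta methods are also
excluded. The argument of \cite{FS} takes place at an equilibrium, and
hence it rules out continuous positive densities as well. However, it
says nothing about methods which are exact on linear fields, such as
exponential Rosenbrock methods. The other results analyze the pointwise
condition that the Jacobian be equal to one, and this condition is not
invariant under conjugation. To our knowledge, the problem of a modified
volume has remained open.

In this paper we solve it, in the negative, for all consistent affine
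equivariant methods with $s$ stages which use derivatives of order at
most $r$, once the dimension exceeds a bound depending only on $s$ and
$r$ (Theorem \ref{thm:main}). The method may be implicit and may depend
on the derivatives in an arbitrary smooth way. Nothing is assumed about
how the invariant measure depends on the field, or about its regularity.
Indeed, we produce a divergence-free field on a torus for which the
method has an open set free of recurrent points, for every small step.

The obstruction is introduced in Section \ref{sec:mod}. It is the
logarithm of the Jacobian taken modulo total derivatives. We call it the
modular class, after the obstruction to an invariant volume in Poisson
geometry, \cite{We}. In Section \ref{sec:hol} we use Liouville's formula
to convert a non-zero modular class into a periodic orbit of the modified
equation with contracting linear holonomy. The algebraic core of the
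paper is that the class never vanishes for a consistent method with
finitely many stages and derivatives (Theorem \ref{thm:nonzero}). This
is proved in Section \ref{sec:proof}. For B-series and backward error
analysis we refer the reader to \cite[Chapters III and IX]{HLW}.

\section{Integrators and Invariant Measures}

\subsection{Equivariant integrators.}
For a vector field $f$ on $\R^d$, set $j^rf=(f,f',\ldots,f^{(r)})$. This
is a function with values in a Euclidean space $J^r$ of tensors, on which
$\GL_d$ acts. Let $G_0,\ldots,G_s$ be smooth maps from an open ball
centered at $0\in (J^r)^s$ to $\R^d$ such that $G_i(Au)=AG_i(u)$
whenever $A\in\GL_d$ and both $u$ and $Au$ lie in the ball. In
particular, $G_i(0)=0$. Consider the equations
\begin{equation}
\label{eq:method}
\begin{aligned}
Y_i&=x+G_i\bigl(h\,j^rf(Y_1),\ldots,h\,j^rf(Y_s)\bigr),
\qquad i=1,\ldots,s,\\
\Phi_h(x)&=x+G_0\bigl(h\,j^rf(Y_1),\ldots,h\,j^rf(Y_s)\bigr).
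\end{aligned}
\end{equation}
When $f$ is smooth and periodic and $h$ is small, they have a unique
solution with all $Y_i$ close to $x$. Then $\Phi_h$ is a diffeomorphism of
the torus $\T^d=\R^d/\Z^d$ depending smoothly on $h$.

\begin{Definition}
We call $f\mapsto\Phi_h$ an \emph{equivariant integrator of type
$(s,r)$}. It is \emph{consistent} if $\Phi_h(x)=x+hf(x)+O(h^2)$.
\end{Definition}

\begin{Example}
Runge--Kutta, multiderivative, Rosenbrock and exponential Rosenbrock
methods are of this form. So are their modifications in which the
coefficients are smooth functions of traces, determinants, or other
scalar invariants of the jets at the stages. The class is closed under
composition and under taking adjoints.
\end{Example}

\subsection{Non-existence of invariant measures.}

\begin{Theorem}
\label{thm:main}
For any $s$ and $r$ there exist integers $d_0$ and $M$ with the following
property. For every consistent equivariant integrator of type $(s,r)$ in
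dimension $d\geq d_0$, there is a smooth divergence-free field $f$ on
$\T^d$ such that, for every sufficiently small $h>0$, there are a compact
set $K_h\subset\T^d$ with non-empty interior and a constant $C_h$
satisfying
$$
\Phi_h(K_h)\subset K_h
\quad\text{and}\quad
\sup_{K_h}\det D\Phi_h^n\leq C_h\exp(-h^Mn)\quad\text{for all } n\geq 0.
$$
\end{Theorem}

\begin{Corollary}
For this field and all small $h>0$, the map $\Phi_h$ has no finite
invariant Borel measure of full support. In particular, it is not
conjugate by a homeomorphism to a volume-preserving map. Furthermore,
there are no continuous positive functions $\rho_h$ such that
$\Phi_h^*(\rho_h\,dx)=(1+O(h^{M+1}))\,\rho_h\,dx$.
\end{Corollary}

\begin{proof}
The compact set $\Lambda=\bigcap_n\Phi_h^n(K_h)$ has zero volume and
contains the $\omega$-limit set of every point of $K_h$. Hence the
interior of $K_h$ with $\Lambda$ removed is a non-empty open set without
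recurrent points. By Poincar\'e recurrence, every finite invariant measure
vanishes on it. Densities $\rho_h$ as in the last assertion would give
$\det D\Phi_h^n\geq c_h\exp(-Ch^{M+1}n)$ with $c_h>0$, contradicting the
theorem.
\end{proof}

\begin{Remark}
Some restriction on $d$ is needed, since the midpoint rule preserves
area in the plane. Our proof gives no explicit value of $d_0$, and we make
no claim for $3\leq d<d_0$. For methods defined in all dimensions the
restriction is immaterial.
\end{Remark}

\section{The Modular Class of a B-series}
\label{sec:mod}

\subsection{Trees and words.}
In this section and in Section \ref{sec:proof} we work over an arbitrary
field $\kk$ of characteristic zero. Let $\TT$ be the space of formal
series of rooted trees. This space, its tensor powers and enveloping
algebra are completed with respect to the number of vertices.

Denote by $[\tau_1,\ldots,\tau_n]$ the tree whose root carries the
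branches $\tau_1,\ldots,\tau_n$, and by $\bullet$ the tree with one
vertex. The number $n$ is the \emph{valence} of the tree, denoted by
$\val$. A series has \emph{width} at most $r$ if every vertex of every
tree occurring in it has at most $r$ children. The elementary
differentials of a field $f$ are given by
$F([\tau_1,\ldots,\tau_n])=f^{(n)}(F(\tau_1),\ldots,F(\tau_n))$.

The grafting $\sigma\gr\tau$ is the sum of all ways of attaching $\sigma$
to a vertex of $\tau$. It represents the derivative of $F(\tau)$ along
$F(\sigma)$. The bracket $\sigma\gr\tau-\tau\gr\sigma$ makes $\TT$ a Lie
algebra, which acts on $\TT$ by grafting, \cite{CL}. Let $U$ be its
enveloping algebra and $S$ the antipode of $U$.

Let $\WW$ be the tensor algebra of $\TT$. Its elements are series of
\emph{words} $t_1\cdots t_k$ whose \emph{letters} are trees. Grafting acts
on $\WW$ by derivations. A letter $[\tau_1,\ldots,\tau_n]$ represents the
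matrix $f^{(n+1)}(F(\tau_1),\ldots,F(\tau_n),\,\cdot\,)$, and a word $w$
represents the product $\mathsf{M}(w)$ of these matrices. The functions
$\tr\mathsf{M}(w)$, for non-empty $w$, are called \emph{aromas}; cf.\
\cite{MV,FMM}.

For a vertex $\nu$ of a tree $\tau$, delete the edges of the path from
the root to $\nu$. The remaining components, listed starting from the
root, form a word. Let $D\tau\in\WW$ be the sum of these words over all
$\nu$. Then $\mathsf{M}(D\tau)$ is the Jacobi matrix of $F(\tau)$. Note
the following two facts.
\begin{enumerate}
\item[(D1)] A non-empty word $t_1\cdots t_k$ occurs in $D\tau$ for exactly
one tree $\tau$. If $k=1$, then $\tau=t_1$. Otherwise,
$\val\tau=\val t_1+1$.
\item[(D2)] If $\tau$ has width at most $r$, then in every word of $D\tau$
the last letter has valence at most $r$ and the other letters have valence
less than $r$.
\end{enumerate}

A \emph{B-series} is a formal map $\Phi=\id+K$ with $K\in\TT$. We set
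$D\Phi=1+DK$. The B-series form a group under composition. Each of them is
the time-one map of a unique $\sigma\in\TT$, and then
\begin{equation}
\label{eq:shift}
w\circ\Phi=e^\sigma\cdot w \quad\text{for } w\in\WW.
\end{equation}
Distinct trees, and distinct words, represent linearly independent
expressions when $d$ and $f$ are arbitrary. Hence the chain rule and
Taylor's formula are identities between formal series with rational
coefficients, and we use them freely over $\kk$.

\subsection{The modular class.}
The element $\sigma_1\cdots\sigma_n\cdot\bullet$ equals
$[\sigma_1,\ldots,\sigma_n]$ plus trees of smaller valence. By the
Poincar\'e--Birkhoff--Witt theorem, $u\mapsto u\cdot\bullet$ is therefore
an isomorphism $U\to\TT$; cf.\ \cite{OG}. Denote its inverse by
$t\mapsto u_t$. On words of length at least two, define the Euler operator
$E$ by integrating the last letter by parts:
$$
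E(wt)=S(u_t)\cdot w.
$$
Since $u_{\sigma\gr t}=\sigma u_t$, we have
\begin{equation}
\label{eq:Ezero}
E(\sigma\gr(wt))=S(u_t)\sigma\cdot w+S(\sigma u_t)\cdot w=0.
\end{equation}
Consequently, $E$ can be computed from $E(w\bullet)=w$ by the recursion
\begin{multline}
\label{eq:rec}
E\bigl(w\,[\sigma_1,\ldots,\sigma_n]\bigr)
=-E\bigl((\sigma_1\gr w)\,[\sigma_2,\ldots,\sigma_n]\bigr)\\
-\sum_{i=2}^n
E\bigl(w\,[\sigma_2,\ldots,\sigma_1\gr\sigma_i,\ldots,\sigma_n]\bigr).
\end{multline}

For a word $w$ of length $k\geq 2$, let $\cyc(w)$ be the sum of its $k$
cyclic permutations. On shorter words set $\cyc=0$. (The trace of a
single letter vanishes when $\divv f=0$.) Put $\Theta=E\circ\cyc$. This
operator vanishes on commutators and, by \eqref{eq:Ezero}, on all
$\sigma\gr w$. By \eqref{eq:shift}, neither $E$ nor $\Theta$ changes when
its argument is composed with a B-series.

\begin{Definition}
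The \emph{modular class} of a B-series $\Phi$ is
$$
\modd(\Phi)=\Theta(\log D\Phi)\in\WW.
$$
\end{Definition}

\begin{Proposition}
\label{prop:liouville}
We have $\modd(\Phi\circ\Psi)=\modd(\Phi)+\modd(\Psi)$. If $\Phi$ is the
time-one map of $\sigma$, then $\modd(\Phi)=\Theta(D\sigma)$.
\end{Proposition}

\begin{proof}
Modulo commutators, the logarithm takes products to sums. Thus the first
assertion follows from the chain rule. For the second, let $\Phi_t$ be the
flow of $\sigma$ and $A_t=D\Phi_t$. Modulo commutators,
$\frac{d}{dt}\log A_t$ equals $\dot A_tA_t^{-1}=D\sigma\circ\Phi_t$, and
$\Theta$ takes the latter to $\Theta(D\sigma)$.
\end{proof}

\subsection{B-series of finite type.}
For $K\in\TT$, put
$$
[\tau_1,\ldots,\tau_n]_K=\sum_{m\geq 0}\frac{1}{m!}\,
[\tau_1,\ldots,\tau_n,\underbrace{K,\ldots,K}_{m}].
$$
This represents $f^{(n)}$ evaluated at the point $\id+K$. Consider trees
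with vertices colored by $1,\ldots,s$. Given B-series $Y_j=\id+K_j$, we
evaluate a colored tree at $Y=(Y_1,\ldots,Y_s)$ by using the operation
$[\ \cdot\ ]_{K_j}$ at each vertex of color $j$. Colored words are
evaluated letter by letter.

Let $G_0,\ldots,G_s$ be arbitrary series of colored trees of width at most
$r$. The equations
\begin{equation}
\label{eq:formal}
Y_i=\id+G_i(Y),\quad i=1,\ldots,s,\qquad \Phi=\id+G_0(Y)
\end{equation}
have a unique solution. We call $\Phi$ a \emph{B-series of type $(s,r)$}.
It is \emph{consistent} if the coefficient of $\bullet$ in $\Phi$ is one.

\begin{Theorem}
\label{thm:nonzero}
A consistent B-series of type $(s,r)$ has non-zero modular class.
\end{Theorem}

\begin{Example}
The exponential Euler method
$\id+\bullet+\frac12[\bullet]+\frac16[[\bullet]]+\cdots$ has type $(1,1)$
and is exact on linear fields. The one-letter word $[\bullet,\bullet]$
occurs in its modular class with coefficient $1/4$. On the other hand, the
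commutator of two B-series of finite type is again of finite type, and its
class is zero by Proposition \ref{prop:liouville}. Thus the contributions
of different stages can cancel, and the theorem cannot be checked stage by
stage.
\end{Example}

\begin{Corollary}
\label{cor:uniform}
There exists $j_0=j_0(s,r)$ such that the modular class of every
consistent B-series of type $(s,r)$ contains a word with fewer than $j_0$
vertices.
\end{Corollary}

\begin{proof}
The coefficients of $\modd(\Phi)$ are polynomials over $\Q$ in the
coefficients of the $G_i$. Together with the consistency condition they
generate the unit ideal. For, otherwise, the residue field of a maximal
ideal containing them would carry a counterexample to Theorem
\ref{thm:nonzero}. Hence finitely many of them already generate the unit
ideal.
\end{proof}

\section{Holonomy of the Modified Equation}
\label{sec:hol}

In this section we derive Theorem \ref{thm:main} from Corollary
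\ref{cor:uniform}. Fix a consistent equivariant integrator of type $(s,r)$
in dimension $d$.

\subsection{The modified field.}
\label{subsec:modified}
As in \cite{MV}, we apply the first fundamental theorem of invariant
theory for $\GL_d$. It shows that each term of the Taylor series of $G_i$
is a linear combination of contractions of the tensors $f^{(n)}(Y_j)$,
$n\leq r$, with one free upper index. Such a contraction is a colored tree
multiplied by some number of colored aromas. We fix one presentation of
this kind.

Expanding \eqref{eq:method} and solving recursively for the modified
field $\sum h^{j-1}f_j$, we find that $f_1=f$ and that $f_j$ is a
combination of trees multiplied by aromas, with $j$ vertices in all. The
terms containing an aroma form an ideal stable under differentiation, so
deleting them commutes with both steps. Therefore, the aroma-free part
$\sigma=\sum\sigma_j$ of the modified field generates a consistent
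B-series of type $(s,r)$. By Proposition \ref{prop:liouville} and
Corollary \ref{cor:uniform},
$$
\Theta(D\sigma_N)\neq 0\quad\text{for some } N \text{ with }
2\leq N\leq j_0.
$$
For an aroma $\gamma=\tr\mathsf{M}(w)$, the divergence of $\gamma F(\tau)$
is $\tr\mathsf{M}(\tau\gr w)+\gamma\tr\mathsf{M}(D\tau)$. Hence
\begin{equation}
\label{eq:div}
\divv f_j=\tr\mathsf{M}(W_j)+(\text{products of two or more aromas})
\end{equation}
for some $W_j\in\WW$ with $\Theta(W_j)=\Theta(D\sigma_j)$.

Put $q=4j_0$ and $f^h=\sum_{j\leq q}h^{j-1}f_j$. These formulas make sense
in any dimension. On $\T^d$, the map $\Phi_h$ and the time-$h$ map
$\varphi_h$ of $f^h$ agree up to $O(h^{q+1})$ together with their
derivatives in $x$. By the usual accumulation of errors,
\begin{equation}
\label{eq:bea}
\Phi_h^n=\varphi_{nh}+O(h^q)\quad\text{in } C^1,\text{ for bounded } nh.
\end{equation}

Call a field \emph{triangular} if, for some ordering of the coordinates,
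each component depends only on the preceding coordinates. For such a field
all aromas vanish and all elementary differentials are triangular. In
particular, they are divergence-free.

\subsection{The determinant of the holonomy.}
Let $f=\partial_t+g(t,\zeta)$ be a field on $\R\times\R^N$, where $g$ is
tangent to $\R^N$ and vanishes for $t$ outside a compact subset of
$(0,1)$. Then $f^h=\partial_t$ near the hyperplanes $t=0$ and $t=1$. The
\emph{holonomy} $P$ of $f^h$ is the map from the first hyperplane to the
second along the orbits. By Liouville's formula,
\begin{equation}
\label{eq:liou}
\log\det DP(\zeta)=\int\divv f^h,
\end{equation}
where the integral is taken in time along the orbit of $(0,\zeta)$.

\begin{Proposition}
\label{prop:hol}
There exist a smooth family of divergence-free fields
$\partial_t+g_\eps(t,\zeta)$ of this form, a point $\zeta_0$, a number
$\kappa\neq0$ and an integer $0\leq p<N$ such that, for small $h$ and
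$\eps$, the holonomy is defined and
$$
\log\det DP_{h,\eps}(\zeta_0)
=\eps\bigl(\kappa h^p+O(h^{p+1})\bigr)+O(\eps^2).
$$
\end{Proposition}

\begin{proof}
Pick a word $t_1\cdots t_{k-1}$ occurring in $\Theta(W_N)$. Here $k\geq2$.
The word has $N-1$ vertices, of which $n=N-k$ are not roots. Write
$\zeta=(x,z)\in\R^n\times\R^k$ and $y=(t,x)$.

\emph{Step 1.} Let $v(y)$ be a triangular field with $t$-component one,
equal to $\partial_t$ for $t$ outside a compact subset of $(0,1)$. Let
$b_1,\ldots,b_k$ be smooth functions of $y$ with compact support in
$0<t<1$. Consider the divergence-free field
$$
f=(v(y),B(y)z),\qquad Bz=(\eps b_1z_2,\ b_2z_3,\ \ldots,\ b_kz_1).
$$
The algebra $U$ acts on functions of $y$ through the elementary
differentials of $v$. For a word of length $m\leq k$, put
$\langle t'_1\cdots t'_m\rangle=\prod_a u_{t'_a}b_a$.

The matrix $\mathsf{M}(t')$ of a letter is block triangular. Its
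$y$-block is strictly triangular and its $z$-block is $u_{t'}B$. Thus the
aroma of a word $w$ vanishes unless the length of $w$ is a multiple $lk$
of $k$, and then it is $\eps^l$ times a compactly supported function of
$y$. For $l=1$ it equals $\eps\langle\cyc w\rangle$. By \eqref{eq:div},
$$
\divv f_j=\eps\delta_j(y)+O(\eps^2),\qquad
\delta_j=\langle\cyc W_j^{(k)}\rangle,
$$
where $W_j^{(k)}$ is the part of $W_j$ of length $k$. Since the elementary
differentials of $v$ are divergence-free, $S(u)$ is the formal adjoint of
$u$. Therefore,
\begin{equation}
\label{eq:int}
\int\delta_N\,dy=\int b_k\,\langle\Theta(W_N^{(k)})\rangle\,dy.
\end{equation}

\emph{Step 2.} We make \eqref{eq:int} non-zero by means of the standard
test fields for trees. Label the coordinates $x_\nu$ by the non-root
vertices of $t_1\cdots t_{k-1}$. Near $y_*=(1/2,0)$, let $v^\nu$ be the
product of the $x_\mu$ over the children $\mu$ of $\nu$. For $a<k$, let
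$b_a$ be the product of the $x_\mu$ over the children of the root of
$t_a$. Away from $y_*$, cut off the $v^\nu$ by a function of $t$ and the
$b_a$ by a function of $y$. The field $v$ is triangular.

By induction, the $\nu$-component at $y_*$ of the elementary differential
of a tree $\tau$ is non-zero exactly when $\tau$ is the subtree growing
from $\nu$. Hence $t_1\cdots t_{k-1}$ is the only word $w$ of length $k-1$
with $\langle w\rangle(y_*)\neq0$. It follows that \eqref{eq:int} is
non-zero when $b_k$ is a bump function concentrated near $y_*$.

\emph{Step 3.} The $z$-component of $f^h$ is linear in $z$. Its
$y$-component is independent of $z$ and is the sum of a triangular field
$v^h$, with $t$-component one, and a compactly supported term of order
$\eps$. Thus the holonomy is defined for small $\eps$. Put
$\delta^h=\sum_{j\leq q}h^{j-1}\delta_j$. By \eqref{eq:liou},
$$
\log\det DP_{h,\eps}(x,0)=\eps J(h,x)+O(\eps^2),\qquad
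J(h,x)=\int_0^1\delta^h(y(t))\,dt,
$$
where $y(t)$ is the orbit of $v^h$ starting at $(0,x)$. The diffeomorphism
$(t,x)\mapsto y(t)$ preserves volume, and so
$\int J(h,x)\,dx=\int\delta^h\,dy$. The coefficient of $h^{N-1}$ on the
right is non-zero, and $J(h,\cdot)$ is supported in a fixed compact set
for $|h|\leq1$. Hence $\partial_h^{N-1}J(0,x_0)\neq0$ for some $x_0$. We
take $\zeta_0=(x_0,0)$ and let $\kappa h^p$ be the leading term of
$J(h,x_0)$.
\end{proof}

\subsection{Closing the orbit.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} Let us construct the field. Denote by $A_0$ the
volume-preserving affine map of $\R^N$ such that $A_0\circ P_{0,0}$ fixes
$\zeta_0$ and has derivative $I$ there. The group $\SL_N\ltimes\R^N$ is
generated by the flows of the coordinate translations and of the
elementary shears. By Gaussian elimination, a bounded number of factors
suffices. Hence there are such fields $X_1,\ldots,X_l$, with $l$ bounded
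in terms of $N$, for which the map
$$
a\mapsto\exp(a_lX_l)\circ\cdots\circ\exp(a_1X_1)
$$
is a submersion at some point $a^0\in\R^l$ and takes the value $A_0$
there.

Let $\theta$ be a bump function on $(0,1)$ with integral one. On
$\R/(l+1)\Z\times\R^N$ consider the field
$$
f=\partial_t+g_\eps(t,\zeta)+\sum_{i=1}^l a_i\,\theta(t-i)X_i(\zeta).
$$
For $\eps=0$ and $a=a^0$, the orbit through $(0,\zeta_0)$ is closed. We
now regard $\eps$ and $a$ as additional coordinates along which $f$ has no
components. Choose $d_0$ to be an upper bound for $N+l+2$ over
$N\leq j_0$, and add further such coordinates until the dimension is $d$.
We refer to all the added coordinates as parameters.

Write the contraction of $f-\partial_t$ with the volume form of $\R^N$ as
$d_\zeta\beta$, using the Poincar\'e lemma. Multiply $\beta$ by a
compactly supported function of $\zeta$ and the parameters, equal to one
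near the closed orbit. The resulting field is divergence-free and extends
periodically. After a linear change of variables it is a field on $\T^d$.
By equivariance, we may keep working in the original coordinates.

The parameters do not alter the formula for $f^h$. Moreover, $\Phi_h$
preserves them exactly. Indeed, let $A_c\in\GL_d$ multiply the parameters
by $c\geq1$ and fix $(t,\zeta)$. If $u$ is the argument of $G_0$ in
\eqref{eq:method}, then $|A_cu|\leq|u|$. Thus $A_cG_0(u)=G_0(A_cu)$ stays
bounded as $c\to\infty$, and so $G_0(u)$ has no parameter components.

\emph{Step 2.} Let $R$ be the return map of $f^h$ to $t=0$ near $\zeta_0$.
It depends smoothly on $(h,\eps,a)$. On each slab $i\leq t\leq i+1$ with
$i\geq1$ the field $f$ is triangular, so that $\divv f^h=0$ there. Hence
$\det DR=\det DP_{h,\eps}$. Set
$$
\eps(h)=-\kappa h^{p+1}\quad\text{and}\quad m=2p+1\leq 2j_0-1.
$$
By Proposition \ref{prop:hol}, for $\eps=\eps(h)$ we have
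$\det DR(\zeta_0)=1-\kappa^2h^m+O(h^{m+1})$.

Consider the map
$$
a\mapsto\bigl(R(\zeta_0),\ (\det DR(\zeta_0))^{-1/N}DR(\zeta_0)\bigr)
\in\R^N\times\SL_N .
$$
At $h=0$ it is a submersion at $a^0$ with value $(\zeta_0,I)$. By the
implicit function theorem, there is $a(h)\to a^0$ such that, for the
parameters $(\eps(h),a(h))$,
$$
R(\zeta_0)=\zeta_0,\qquad DR(\zeta_0)=\mu I,\qquad
\mu=1-\kappa^2h^m/N+O(h^{m+1}).
$$

\emph{Step 3.} Let $Q$ be the compact set of points for which $|t|\leq h$,
$|\zeta-\zeta_0|\leq h^{m+1}$, and the parameters are within $h^{2m+2}$ of
$(\eps(h),a(h),0)$. On $Q$, Taylor's formula gives
$$
|R(\zeta)-\zeta_0|\leq\mu h^{m+1}+O(h^{2m+2}),\qquad
\det DR(\zeta)=1-\kappa^2h^m+O(h^{m+1}).
$$
For a point of $Q$, choose $n$ so that $nh$ is within $h/2$ of the time at
which its $f^h$-orbit reaches $t=l+1$. Recall that $f^h=\partial_t$ near
$t=0$. Thus $\varphi_{nh}$ takes the point to $(t',R(\zeta))$ with
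$|t'|\leq h/2$, and its Jacobian there is $\det DR(\zeta)$. Since
$q\geq2m+2$, it follows from \eqref{eq:bea} that, for small $h$, the map
$\Phi_h^n$ takes the point back into $Q$ with Jacobian at most
$1-\kappa^2h^m/2$.

Here $1\leq n\leq n_0=\lceil(l+2)/h\rceil$. Therefore, the compact set
$K_h=\bigcup_{0\leq i<n_0}\Phi_h^i(Q)$ is mapped into itself. On $K_h$ the
Jacobian of $\Phi_h^n$ is at most $C_h\exp(-ch^{m+1}n)$, with $c>0$
independent of $h$. This proves the theorem with $M=2j_0+1$.
\end{proof}

\section{The proof of Theorem \ref{thm:nonzero}}
\label{sec:proof}

The argument has two parts. First we construct an operator which removes
from $\modd(\Phi)$ every term involving two different stages. What remains
is a signed sum of the classes of the maps $\id+\xi$ with $\xi$ of finite
width. Then we show that these classes are linearly independent. So they
can only cancel in identical pairs, which consistency forbids.

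\subsection{Constructions.}
Let $\Phi$ be given by \eqref{eq:formal}. If $Y_i=Y_j$ for some $i\neq j$,
we can replace the color $j$ by $i$ and discard the $j$th equation without
changing $\Phi$. Thus we may assume that the $Y_i$ are distinct. Write
$Y_j\circ Y_i^{-1}=\id+K_{ji}$. Then $\Sigma=\{K_{ji}\mid i\neq j\}$ is a
finite set of non-zero series.

Choose a linear functional $\lambda$ on $\TT$, depending on finitely many
coefficients, which does not vanish on any element of $\Sigma$. Choose a
polynomial $\chi$ such that $\chi-1$ vanishes at $0$, and $\chi$ vanishes
at every point of $\lambda(\Sigma)$, with multiplicity at least $2r+1$.
Define $\Omega$ on trees recursively by
$$
\Omega[\tau_1,\ldots,\tau_n]=\sum_{I\subset\{1,\ldots,n\}}
\chi^{(n-|I|)}(0)\,\prod_{i\notin I}\lambda(\tau_i)\;
[\,\Omega\tau_i\mid i\in I\,].
$$
Each surviving vertex absorbs a bounded number of branches of bounded
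size. Hence $\Omega$ extends continuously to $\TT$. We let it act on
words letter by letter.

\begin{Lemma}
\label{lemma:sep}
Let $w$ be a colored word of length at least two whose letters have width
at most $r$. If all its vertices have the same color, then
$\Omega E(w(Y))=E(\bar w)$, where $\bar w$ is $w$ with the colors
forgotten. Otherwise, $\Omega E(w(Y))=0$.
\end{Lemma}

\begin{Lemma}
\label{lemma:indep}
The classes $\modd(\id+\xi)$, where $\xi$ ranges over the non-zero
elements of $\TT$ of finite width, are linearly independent.
\end{Lemma}

Let us derive the theorem from the lemmas. Denote by $H$ the $s\times s$
matrix of the partial derivatives $\partial G_i/\partial Y_j$, by $H_0$
the row $(\partial G_0/\partial Y_j)$, and by $e$ the column of ones. The
entries are series of colored words whose letters have width at most $r$.
In the $j$th column, the root of the last letter of every word has color
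$j$. Differentiating \eqref{eq:formal}, we obtain
$D\Phi=1+H_0(1-H)^{-1}e$, evaluated at $Y$. Hence, modulo commutators,
\begin{equation}
\label{eq:logdet}
\log D\Phi\equiv\Tr\log\bigl(1+(1-H)^{-1}eH_0\bigr)
\equiv\Tr\log(1-H+eH_0)-\Tr\log(1-H),
\end{equation}
where $\Tr$ is the sum of the diagonal entries.

A word in a product $H_{i_1i_2}H_{i_2i_3}\cdots H_{i_mi_1}$ contains all
the colors $i_1,\ldots,i_m$, and the same is true for $H-eH_0$. Thus the
words of \eqref{eq:logdet} having the single color $i$ come only from the
$i$th diagonal entries. For a colored series $G$, let $G^{(i)}\in\TT$ be
the part formed by the trees having the single color $i$, with the color
forgotten. Put
$$
\xi_i=-G_i^{(i)}\quad\text{and}\quad\eta_i=G_0^{(i)}-G_i^{(i)}.
$$
Applying $\Omega\Theta$ to \eqref{eq:logdet} and using Lemma
\ref{lemma:sep}, we get
$$
\Omega\modd(\Phi)=\sum_{i=1}^s
\bigl(\modd(\id+\eta_i)-\modd(\id+\xi_i)\bigr).
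$$
Assume that $\modd(\Phi)=0$. By Lemma \ref{lemma:indep}, every non-zero
series occurs among the $\eta_i$ as many times as among the $\xi_i$. Hence
$\sum G_0^{(i)}=\sum(\eta_i-\xi_i)=0$. On the other hand, the coefficient
of $\bullet$ in $\sum G_0^{(i)}$ is one by consistency. This contradiction
reduces the theorem to the lemmas.

\subsection{Proofs of the lemmas.}

\begin{proof}[Proof of Lemma \ref{lemma:sep}]
By Taylor's formula for $\chi$, for any series $\tau_i$ and $K$,
$$
\Omega[\tau_1,\ldots,\tau_n]_K=\sum_{I}
\chi^{(n-|I|)}(\lambda(K))\,\prod_{i\notin I}\lambda(\tau_i)\;
[\,\Omega\tau_i\mid i\in I\,]_{\Omega K}.
$$
Thus, for $n\leq2r$ and $K\in\Sigma$,
\begin{equation}
\label{eq:omega}
\Omega[\tau_1,\ldots,\tau_n]=[\Omega\tau_1,\ldots,\Omega\tau_n]
\quad\text{and}\quad
\Omega[\tau_1,\ldots,\tau_n]_K=0.
\end{equation}

Let $\PP_m$ be the space of series of width at most $m$. Let $\NN_m$ be
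the smallest closed subspace of $\TT$ which, for $n\leq m$, contains
\begin{itemize}
\item all $[\tau_1,\ldots,\tau_n]_K$ with $K\in\Sigma$, and
\item all $[\tau_1,\ldots,\tau_n]$ with at least one $\tau_i$ in $\NN_m$.
\end{itemize}
Both families increase with $m$. By \eqref{eq:omega}, $\Omega$ is the
identity on $\PP_{2r}$ and zero on $\NN_{2r}$. From the identity
$$
\sigma\gr[\tau_1,\ldots,\tau_n]_K
=[\sigma+\sigma\gr K,\tau_1,\ldots,\tau_n]_K
+\sum_i[\tau_1,\ldots,\sigma\gr\tau_i,\ldots,\tau_n]_K,
$$
applied with $K\in\Sigma$ and with $K=0$, we see that
\begin{equation}
\label{eq:ideal}
\PP_m\gr\PP_m\subset\PP_{m+1},\qquad
\TT\gr\NN_m\subset\NN_{m+1},\qquad
\NN_m\gr\PP_m\subset\NN_{m+1}.
\end{equation}

Let $i$ be the color of the root of the last letter of $w$. Composing
$w(Y)$ with $Y_i^{-1}$ does not change $E(w(Y))$. Hence we may evaluate
$w$ at the points $\id+K_{ji}$, where $K_{ii}=0$. A colored tree of width
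at most $r$ then becomes the underlying uncolored tree if all its vertices
have color $i$, and an element of $\NN_r$ otherwise.

The last letter becomes $[\sigma_1,\ldots,\sigma_n]$ with $n\leq r$. By
\eqref{eq:rec}, $E(w(Y))$ is a signed sum of expressions built from the
other letters and the $\sigma_a$ by $n$ graftings, each of these
ingredients being used once. If $w$ has a single color, this sum is
$E(\bar w)$ and all its letters lie in $\PP_{2r}$. Otherwise, one of the
ingredients lies in $\NN_r$. Then, by \eqref{eq:ideal}, every expression
has a letter in $\NN_{2r}$.
\end{proof}

The next proof is modeled on the classical fact that a null Lagrangian is
affine along rank-one directions in its highest derivatives, \cite{BCO}.

\begin{proof}[Proof of Lemma \ref{lemma:indep}]
Assume that $\sum_i n_i\modd(\id+\xi_i)=0$, where the $\xi_i$ are finitely
many distinct non-zero series and all $n_i\neq0$. Let $r$ be the largest of
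their widths, attained by $\xi_1$.

Call a letter \emph{high} if its valence is $r$, and \emph{low} if its
valence is smaller. A \emph{block} is a word consisting of low letters,
possibly none, followed by one high letter. For $\xi$ of width at most
$r$, (D2) gives $D\xi=D_0\xi+D_1\xi$, where $D_0\xi$ involves only low
letters and $D_1\xi$ is a series of blocks. Then
$$
1+D\xi=(1+D_0\xi)(1+C_\xi),\quad\text{where}\quad
C_\xi=(1+D_0\xi)^{-1}D_1\xi
$$
is again a series of blocks. Write $C_i=C_{\xi_i}$, and let $C_i(b)$ be the
coefficient of a block $b$. By (D1), $D_1\xi_1\neq0$, and so $C_1\neq0$.

\emph{Step 1.} We claim that \emph{$C_\xi=C_\eta\neq0$ implies
$\xi=\eta$}. Denote the common value by $C$ and put $\delta=\eta-\xi$.
Subtracting the equations $D_1\xi=(1+D_0\xi)C$ and
$D_1\eta=(1+D_0\eta)C$, we get
\begin{equation}
\label{eq:delta}
D_1\delta=(D_0\delta)\,C.
\end{equation}
Suppose that $\delta\neq0$, and let $t$ be a tree of maximal valence
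occurring in $\delta$. The one-letter word $t$ occurs in $D\delta$. It
cannot occur in $D_1\delta$, because all words on the right of
\eqref{eq:delta} have at least two letters. Thus it occurs in $D_0\delta$.

Let $b$ be a block of $C$ with the least number of vertices. No proper
suffix of $b$ occurs in $C$, and hence $tb$ occurs in $(D_0\delta)C$. By
\eqref{eq:delta} and (D1), $\delta$ contains a tree of valence
$\val t+1$. This contradicts the choice of $t$.

\emph{Step 2.} We have
$$
\cyc\log(1+D\xi_i)=\cyc\log(1+D_0\xi_i)+\cyc\log(1+C_i).
$$
The series $C_i^m$ is invariant under cyclic permutations of its $m$
blocks. Therefore, the words of $\cyc\log(1+D\xi_i)$ which have exactly
$m\geq2$ high letters and end with a high letter add up to
$(-1)^{m-1}C_i^m$.

For trees $t'$ and $t''$, let $t'*t''$ be obtained by merging their roots.
With this product, $\TT$ is a ring of formal power series whose variables
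are the branches. In particular, it has no zero divisors. Consider a word
of length at least two with letters of valence at most $r$ and with last
letter $t''$. Fix another of its letters, $t'$. By \eqref{eq:rec}, the
operator $E$ raises the valence of $t'$ by at most $\val t''$. Thus it
produces valence $2r$ in this position only if both $t'$ and $t''$ are
high. In that case the resulting term is $(-1)^r$ times the word in which
$t'$ is replaced by $t'*t''$, the last letter is deleted, and the other
letters are unchanged.

Now fix blocks $b_1,\ldots,b_{m-2}$ and a word $w$ of low letters, possibly
empty. Put $c_i(w)=\sum_tC_i(wt)\,t\in\TT$, the sum being over high
letters. In the relation $\sum n_i\modd(\id+\xi_i)=0$, collect the words
$b_1\cdots b_{m-2}\,w\,t\,w$ with $\val t=2r$. By the above, we obtain
$$
\sum_i n_i\,C_i(b_1)\cdots C_i(b_{m-2})\;c_i(w)*c_i(w)=0.
$$
This holds for all $m\geq2$ and all blocks. Hence
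$\sum n_i\,\psi(C_i)\,c_i(w)*c_i(w)=0$ for every polynomial $\psi$ in
finitely many coefficients of a series of blocks.

By Step 1, $C_i\neq C_1$ for $i\neq1$. So we can choose $\psi$ with
$\psi(C_1)=1$ and $\psi(C_i)=0$ for $i\neq1$. Then $c_1(w)*c_1(w)=0$, and
therefore $c_1(w)=0$ for every $w$. This means that $C_1=0$, which is a
contradiction.
\end{proof}

The proofs of Theorems \ref{thm:nonzero} and \ref{thm:main} are now
complete.

\end{document}
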